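\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A short proof of the moment asymptotics for the logarithmic derivative of characteristic polynomials from $SO(N)$ and $USp(2N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarez and Snaith found the asymptotics of the integer moments of the logarithmic derivative of orthogonal and symplectic characteristic polynomials at points close to $1$. We give a short proof that treats all three ensembles and all moments together, and is uniform in the complex shift. The moment generating function is a determinant close to the identity, so a trace approximates it, and one residue evaluates the trace. The proof also supplies factors $1+\OO(1/N)$ that some of the original formulas need when the shift is very small.
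\end{abstract}

\section{Introduction}

This paper concerns results of Alvarez and Snaith \cite{AS} on the logarithmic derivative of the characteristic polynomial of a random matrix from $SO(2N)$, $USp(2N)$ or $SO(2N+1)$. Mean values of $\zeta'/\zeta$ near the critical line are tied to the pair correlation of zeros and to primes in short intervals \cite{GGM}, and their unitary analogues were computed by Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith \cite{MM}. The orthogonal and symplectic groups are the corresponding models for families of $L$-functions \cite{KatzS}.

The proof in \cite{AS} differentiates the ratios formulas of Conrey, Forrester and Snaith \cite{CFS}, converts the result into a $K\times K$ determinant of contour integrals, and tracks several orders of cancellation in that determinant. Ge \cite{Ge} later gave a different argument, which separates the eigenvalues near $1$ from the rest and controls the rest by moment bounds derived from ratios theorems, as in \cite{Ge2}. It gives the leading term, without a rate, for positive real shifts and absolute moments of real order $K>1$ in $SO(2N)$ and $K>3$ in $USp(2N)$. For $SO(2N+1)$, Alvarez, Bousseyroux and Snaith \cite{ABS} deduced real moments from the integer ones. They also gave a direct argument with correlation functions for positive shifts smaller than a suitable negative power of $N$.

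Here we treat integer moments only, but we obtain the error terms, the low moments and complex shifts. We need no ratios formula, no correlation functions and no splitting of the spectrum. The only results we quote are Weyl's integration formula and Andr\'eief's identity.

Let $\Lambda_X(s)=\det(I-sX^*)$, and for each of the three groups $G$ write
\[
M_K(G)=\int_G\left(\frac{\Lambda_X'}{\Lambda_X}(e^{-\alpha})\right)^K\dd X,\qquad \alpha=\frac aN,
\]
where $\dd X$ is Haar probability measure. Throughout, $K\ge1$ and $N\ge2$ are integers, and $a$ is a complex number with $\mathfrak{Re}(a)>0$ and $|a|\le a_0$, for a sufficiently small absolute constant $a_0$. This includes the regime $a=o(1)$, $N\to\infty$ of \cite{AS}. We write $\OO(x)$ for a quantity bounded by $|x|$ times a constant depending at most on $K$. We use the conventions $(-1)!!=1$ and $(-3)!!=-1$.

Our results are the three theorems below. Section \ref{interp} compares them with the statements in \cite{AS}. Sections \ref{prelim} and \ref{matrix} contain the common part of the proof, and the theorems are read off in Sections \ref{even}, \ref{symp} and \ref{odd}. Section \ref{exact} is a check on the first moment.

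\begin{theorem}\label{thmE}
For $K\ge2$,
\[
M_K(SO(2N))=(-1)^K\Bigl(1-\frac1{2N}\Bigr)\frac{2N^K}{a^{K-1}}\,\frac{(2K-3)!!}{(K-1)!}\,\bigl(1+\OO(a)\bigr).
\]
Moreover $M_1(SO(2N))=-\bigl(1-\frac1N\bigr)N\,(1+\OO(a))$.
\end{theorem}

\begin{theorem}\label{thmS}
For $K\ge4$,
\[
M_K(USp(2N))=(-1)^K\Bigl(1+\frac1N\Bigr)\Bigl(1+\frac1{2N}\Bigr)\,\frac23\,\frac{N^K}{a^{K-3}}\,\frac{(2K-5)!!}{(K-1)!}\,\bigl(1+\OO(a)\bigr).
\]
For $K=1,2$ we have $M_K(USp(2N))=N^K(1+\OO(a))$, and
\[
M_3(USp(2N))=\Bigl(1-\frac1N\Bigr)\Bigl(1+\frac1{4N}\Bigr)\,\frac23N^3\,\bigl(1+\OO(a)\bigr).
\]
\end{theorem}

\begin{theorem}\label{thmO}
For $K\ge1$,
\[
M_K(SO(2N+1))=(-1)^K\left[\Bigl(\frac Na\Bigr)^K-K\frac{N^K}{a^{K-1}}\right]+\OO\Bigl(\frac{N^{K-1}}{a^{K-1}}\Bigr)+\OO\Bigl(\frac{N^K}{a^{K-2}}\Bigr).
\]
\end{theorem}

\section{Interpretation of the results}\label{interp}

Theorem \ref{thmO} and the cases $K=1,2$ of Theorem \ref{thmS} are exactly as stated in \cite{AS}. The other formulas appear in the arXiv version of \cite{AS} without the factors of the form $1+c/N$. In each formula these factors multiply to $1+c'/N+\OO(N^{-2})$ with $c'\ne0$. Our theorems therefore give those formulas as printed whenever $1/N=\OO(a)$, and show that they fail otherwise. For unrestricted $a=o(1)$, the printed main terms hold with relative error $\OO(|a|+1/N)$. Keeping the factors gives relative error $\OO(a)$ in the whole range.

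Alvarez and Snaith explain the size of the moments by the chance of finding an eigenvalue near $1$, and Ge's proof is built on that idea. Below it takes an algebraic form. The trace of our matrix $A$ is the contribution of one eigenvalue at a time, and the higher principal minors, which involve several eigenvalues, are trivially smaller. The repulsion from $1$ in $USp(2N)$ and $SO(2N+1)$ appears as a minus sign in the entries of $A$.

\section{Preliminaries}\label{prelim}

Write $\E$ for the Haar average. The eigenvalues of $X$ are $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$ with $\theta_j\in[0,\pi]$, together with $1$ in the case of $SO(2N+1)$. Put $s=e^{-\alpha}$ and
\[
Z=-\alpha s\,\frac{\Lambda_X'}{\Lambda_X}(s),\qquad
p(\theta)=\frac{\alpha\sinh\alpha}{\cosh\alpha-\cos\theta},\qquad
Y=\sum_{j=1}^Np(\theta_j).
\]
Each conjugate pair contributes a factor $1-2s\cos\theta_j+s^2$ to $\Lambda_X(s)$, and hence a term $p(\theta_j)-\alpha$ to $Z$; this rewriting is also used in \cite{ABS}. Thus
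\begin{equation}\label{ZY}
Z=Y-a\quad\text{on $SO(2N)$ and $USp(2N)$},\qquad
Z=Y-a+\frac{\alpha}{e^\alpha-1}\quad\text{on $SO(2N+1)$},
\end{equation}
and in all cases
\begin{equation}\label{MZ}
M_K(G)=(-\alpha)^{-K}\,\E Z^K\,\bigl(1+\OO(\alpha)\bigr).
\end{equation}
Since $\mathfrak{Re}(\alpha)>0$, the variable $Z$ is bounded for fixed $N$ and $a$, so $\E e^{tZ}$ is entire in $t$. We shall estimate it uniformly for complex $|t|\le1$. By Cauchy's inequality, we may then compare coefficients of $t^K/K!$ with the same error term.

Weyl's formula (see \cite{Conrey}) says that $(\theta_1,\dots,\theta_N)$ has density on $[0,\pi]^N$ proportional to
\begin{equation}\label{weyl}
\prod_{j=1}^Nw(\theta_j)^2\prod_{j<k}(\cos\theta_k-\cos\theta_j)^2,
\end{equation}
with $w$ as in the following table. The table also lists $N$ functions $\varphi_n$, which are orthonormal for the measure $\dd\theta/\pi$ on $[0,\pi]$.
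\[
\begin{array}{l|l|l}
G&w(\theta)&\varphi_n(\theta)\\ \hline
SO(2N)&1&\varphi_0=1,\ \text{and }\sqrt2\cos n\theta\ \text{ for } n=1,\dots,N-1\\[2pt]
USp(2N)&\sin\theta&\sqrt2\sin n\theta\ \text{ for } n=1,\dots,N\\[2pt]
SO(2N+1)&\sin(\theta/2)&\sqrt2\sin n\theta\ \text{ for } n=\frac12,\frac32,\dots,N-\frac12
\end{array}
\]
Andr\'eief's identity \cite{And} states that, for bounded measurable functions $f_m$, $g_n$ and a finite measure $\mu$,
\[
\frac1{N!}\int\det[f_m(x_j)]\,\det[g_n(x_j)]\prod_{j=1}^N\dd\mu(x_j)=\det\left[\int f_mg_n\,\dd\mu\right],
\]
where all determinants are $N\times N$.

\section{Definition and properties of the matrix $A$}\label{matrix}

For $|t|\le1$ define
\[
h(\theta)=e^{tp(\theta)}-1,\qquad
h_j=\frac1\pi\int_0^\pi h(\theta)\cos j\theta\,\dd\theta,\qquad
A_{mn}=\frac1\pi\int_0^\pi h\,\varphi_m\varphi_n\,\dd\theta.
\]
The identity in the next lemma is the classical Toeplitz$\,\pm\,$Hankel formula for these groups; see \cite{Joh} and \cite[Lemma 1.1]{CJ}.

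\begin{lemma}\label{detlem}
We have $\E e^{tY}=\det(I+A)$. If all entries satisfy $|A_{mn}|\le\varepsilon/N$ with $\varepsilon\le\frac12$, then
\[
\bigl|\E e^{tY}-1-\tr A\bigr|\le2\varepsilon^2.
\]
\end{lemma}

\begin{proof}
The functions $\varphi_n/w$ are polynomials in $\cos\theta$ of degrees $0,1,\dots,N-1$. So \eqref{weyl} is a constant multiple of $\det[\varphi_n(\theta_j)]^2$. Since $e^{tY}=\prod_j(1+h(\theta_j))$, Andr\'eief's identity shows that $\E e^{tY}$ is a constant times $\det(I+A)$, and $t=0$ shows that the constant is $1$.

Now $\det(I+A)$ is the sum of all principal minors of $A$. Those of size $r$ contribute at most $\binom Nr r!\,(\varepsilon/N)^r\le\varepsilon^r$ in absolute value. Sum this bound over $r\ge2$.
\end{proof}

It remains to estimate the $h_j$. Let
\[
b_k=\frac{(2k-3)!!}{(k-1)!},\qquad c_k=\frac{(2k-5)!!}{(k-1)!},\qquad
B(t)=\sum_{k\ge1}b_k\frac{t^k}{k!},\qquad C(t)=\sum_{k\ge1}c_k\frac{t^k}{k!}.
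\]
Both series are entire. The rescaled variable $u$ and the function $\exp(2t/(1-u^2))$ in the following proof also occur, up to the sign of $t$, in the determinants of \cite{AS}.

\begin{prop}\label{fourier}
Uniformly for $|t|\le1$ and integers $0\le j\le2N$,
\begin{align}
h_j&=\alpha B(t)+\OO(a^2/N),\label{F1}\\
h_0-h_j&=j\alpha^2t+\tfrac12j^2\alpha^3C(t)+\OO(a^4/N).\label{F2}
\end{align}
\end{prop}

\begin{proof}
The function $h$ is even and $2\pi$-periodic, it is holomorphic away from $\pm i\alpha+2\pi\mathbb Z$, and it tends to $0$ uniformly as $\mathfrak{Im}(\theta)\to+\infty$. Move the segment of integration in $h_j=\frac1{2\pi}\int_{-\pi}^\pi h(\theta)e^{ij\theta}\dd\theta$ upwards to infinity. The vertical sides cancel, and the only singularity crossed is $i\alpha$. With $\theta=i\alpha u$ this gives
\begin{equation}\label{res}
h_j=i\Res_{\theta=i\alpha}h(\theta)e^{ij\theta}
=-\frac{\alpha}{2\pi i}\oint_{|u-1|=1}h(i\alpha u)\,e^{-j\alpha u}\,\dd u,
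\end{equation}
because the other singularities in $\pm1+(2\pi i/\alpha)\mathbb Z$ lie outside the circle.

Put $g(u)=2/(1-u^2)$. On the circle we have $|u|\le2$ and $|1-u^2|\ge1$, so
\[
p(i\alpha u)=\frac{\alpha\sinh\alpha}{\cosh\alpha-\cosh\alpha u}=g(u)+\OO(\alpha^2),
\qquad h(i\alpha u)=e^{tg(u)}-1+\OO(a^2).
\]
Since $|j\alpha|\le2|a|$, we also have
\[
1-e^{-j\alpha u}=j\alpha u-\tfrac12(j\alpha u)^2+\OO(a^3)=\OO(a).
\]
Inserting these estimates into \eqref{res} gives
\[
h_j=\alpha\bigl(R_0+\OO(a)\bigr),\qquad
h_0-h_j=\alpha\bigl(j\alpha R_1-\tfrac12j^2\alpha^2R_2+\OO(a^3)\bigr),
\]
where
\[
R_\ell=-\Res_{u=1}u^\ell\bigl(e^{tg(u)}-1\bigr)=-\sum_{k\ge1}\frac{t^k}{k!}\Res_{u=1}u^\ell g^k.
\]
We evaluate these three residues. First, expanding $(u+1)^{-k}$ about $u=1$,
\[
-\Res_{u=1}g^k=-(-2)^k\binom{-k}{k-1}2^{1-2k}=2^{1-k}\binom{2k-2}{k-1}=b_k,
\]
so $R_0=B(t)$. Next, $ug$ has residue $-1$, while for $k\ge2$ the function $ug^k=(g^{k-1})'/(k-1)$ has residue $0$. So $R_1=t$. Finally, $u^2g^k=g^k-2g^{k-1}$ has residue $2b_{k-1}-b_k=c_k$, where $b_0=0$. So $R_2=-C(t)$.
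\end{proof}

\section{The even orthogonal case}\label{even}

Here $A_{00}=h_0$, and for $m,n\ge1$ we have $A_{0n}=A_{n0}=\sqrt2\,h_n$ and $A_{mn}=h_{|m-n|}+h_{m+n}$. By \eqref{F1}, every entry is $\OO(a/N)$, and
\[
\tr A=h_0+\sum_{n=1}^{N-1}(h_0+h_{2n})=(2N-1)\alpha B(t)+\OO(a^2).
\]
Lemma \ref{detlem} and \eqref{ZY} give
\[
\E e^{tZ}=e^{-at}\,\E e^{tY}=1-at+(2N-1)\alpha B(t)+\OO(a^2).
\]
Comparing coefficients,
\[
\E Z=(N-1)\alpha+\OO(a^2),\qquad \E Z^K=(2N-1)\alpha\,b_K+\OO(a^2)\quad(K\ge2).
\]
Each main term has absolute value at least a constant times $|a|$, so Theorem \ref{thmE} follows from \eqref{MZ}. \qed

\section{Exact formula for $K=1$}\label{exact}

The correction described in Section \ref{interp} can be confirmed without any estimates. As $p/\alpha$ is the Poisson kernel $\sum_{j\in\mathbb Z}s^{|j|}e^{ij\theta}$, the coefficient of $t$ in $h_j$ is $\alpha s^j$. The coefficient of $t$ in $\E e^{tY}=\det(I+A)$ is that in $\tr A$. For $SO(2N)$ this gives $\E Y=a+\alpha\sum_{n=1}^{N-1}s^{2n}$, and hence
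\[
M_1(SO(2N))=-\bigl(s+s^3+\dots+s^{2N-3}\bigr).
\]
For $a=N^{-2}$ this equals $-(N-1)+\OO(1/N)$. It agrees with Theorem \ref{thmE}, but it is not $-N(1+\OO(a))$.

\section{The symplectic case}\label{symp}

Now $A_{mn}=h_{|m-n|}-h_{m+n}$, which is $\OO(a^2/N)$ by \eqref{F2}. Write $\sigma=\sum_{n=1}^Nn^2=N(N+1)(2N+1)/6$. By \eqref{F2} again,
\[
\tr A=\sum_{n=1}^N(h_0-h_{2n})=N(N+1)\alpha^2t+2\sigma\alpha^3C(t)+\OO(a^4).
\]
Lemma \ref{detlem} applies with $\varepsilon=\OO(a^2)$. Multiplying by $e^{-at}$, we obtain
\[
\E e^{tZ}=e^{-at}+N(N+1)\alpha^2\,t(1-at)+2\sigma\alpha^3C(t)+\OO(a^4).
\]
Comparing coefficients, and noting that $c_3=\frac12$,
\begin{align*}
\E Z&=-a+\OO(a^2),&\E Z^2&=a^2+\OO(a^3),\\
\E Z^3&=-(N^3-\sigma)\alpha^3+\OO(a^4),&\E Z^K&=2\sigma\alpha^3c_K+\OO(a^4)\quad(K\ge4).
\end{align*}
Both $\sigma$ and $N^3-\sigma=N(N-1)(4N+1)/6$ are at least $N^3/3$. So every relative error is $\OO(a)$, and Theorem \ref{thmS} follows from \eqref{MZ}. \qed

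\section{The odd orthogonal case}\label{odd}

Once more $A_{mn}=h_{|m-n|}-h_{m+n}$, where $m$ and $n$ are now half-integers, so that $|m-n|$ and $m+n$ are still integers in $[0,2N]$. By \eqref{F2} every entry is $\OO(a^2/N)$, and Lemma \ref{detlem} gives $\E e^{tY}=1+\OO(a^2)$. By \eqref{ZY} we have $Z=Y+\beta$, where
\[
\beta=\frac{\alpha}{e^\alpha-1}-a=1-a+\OO(a/N).
\]
Hence $\E e^{tZ}=e^{\beta t}+\OO(a^2)$, and
\[
\E Z^K=\beta^K+\OO(a^2)=1-Ka+\OO(a/N)+\OO(a^2).
\]
Theorem \ref{thmO} follows from \eqref{MZ}. \qed

\end{document}
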